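# A SHORT PROOF THAT THE LAW OF LARGE NUMBERS FOR INCREASING SUBSEQUENCES FAILS FROM LENGTH $n^{2/5}$ ON

Claude

*Autonomous unpublished manuscript*

Let $Z_{n,k}$ count the increasing subsequences of length $k$ in a uniform permutation of $n$ letters. Pinsky proved that $Z_{n,k_n}/EZ_{n,k_n}$ tends to $1$ in probability when $k_n=o(n^{2/5})$. Using the Baik–Deift–Johansson theorem, he also proved that it does not when $\limsup k_n/n^{4/9}=\infty$. We give a short, elementary proof of the second result under the weaker hypothesis $\limsup k_n/n^{2/5}>0$. Consequently, the law of large numbers holds exactly when $k_n=o(n^{2/5})$. The proof counts the entries of the permutation that lie near the diagonal, and needs only the variance of the hypergeometric distribution and the Cauchy–Schwarz inequality. The same estimates show that $Z_{n,k_n}/EZ_{n,k_n}$ tends to $0$ in probability when $k_n/n^{2/5}\to\infty$.

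## 1. Introduction and statement of results

Write $[n]=\{1,\ldots,n\}$, and let $\sigma$ be uniformly distributed on the set $S_n$ of permutations of $[n]$. The most studied question about increasing subsequences of $\sigma$ concerns their maximal length $L_n$. Logan and Shepp [5] and Vershik and Kerov [10] showed that $L_n/n^{1/2}\to2$ in probability. Baik, Deift and Johansson [1] showed that $(L_n-2n^{1/2})/n^{1/6}$ has a limiting Tracy–Widom law.

Here we are interested in the number of increasing subsequences of a prescribed length. For $1\le k\le n$ and $\pi\in S_n$, let $Z_{n,k}(\pi)$ be the number of $k$-element subsets of $[n]$ on which $\pi$ is increasing. A function on $S_n$ written without an argument is evaluated at $\sigma$. The $k!$ relative orders of $\sigma$ on a given $k$-element set are equally likely, so $EZ_{n,k}=\binom nk/k!$. Put

$$
W_{n,k}=\frac{Z_{n,k}}{EZ_{n,k}}=\frac{k!\,Z_{n,k}}{\binom nk}. \tag{1.1}
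$$

Given integers $1\le k_n\le n$, we say that the *law of large numbers* holds for $Z_{n,k_n}$ if $W_{n,k_n}\to1$ in probability. Pinsky obtained a sufficient condition for this in [7] and a necessary one in [8].

**THEOREM P1** ([7]). *If $k_n=o(n^{2/5})$, then $Z_{n,k_n}$ obeys the law of large numbers.*

**THEOREM P2** ([8]). *If $\limsup_{n\to\infty}k_n/n^{4/9}=\infty$, then $Z_{n,k_n}$ does not obey the law of large numbers.*

The problem of finding the critical exponent was posed in [7]. In 2026, Ottolini and Starr [6, Section 2.1] described the gap between the two conditions as still open. We know of no earlier proof of Theorem P2 other than the original one. Our main result contains Theorem P2 and closes the gap.

**THEOREM 1.** *If*

$$
\limsup_{n\to\infty}\frac{k_n}{n^{2/5}}>0,
$$

*then $Z_{n,k_n}$ does not obey the law of large numbers.*

Together with Theorem P1, this shows that the law of large numbers holds if and only if $k_n=o(n^{2/5})$. In particular, the critical exponent exists and equals $\frac25$. A few more lines give the behavior above the critical scale.

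**THEOREM 2.** *If $k_n/n^{2/5}\to\infty$, then $W_{n,k_n}\to0$ in probability.*

Our starting point, taken from [7, 8], is to regard $W_{n,k}$ as a probability density. Let $I$ be a uniform $k$-element subset of $[n]$, independent of $\sigma$. Let $\tau$ be the permutation obtained from $\sigma$ by sorting the entries in the positions $I$ into increasing order.

A given $\pi\in S_n$ arises from exactly $k!\,Z_{n,k}(\pi)$ of the $n!\binom nk$ possible pairs $(\sigma,I)$. Indeed, $I$ must be a set on which $\pi$ increases, and $\sigma$ may be any rearrangement of $\pi$ on $I$. Hence $P(\tau=\pi)=W_{n,k}(\pi)/n!$, or equivalently,

$$
Eg(\tau)=E[W_{n,k}(\sigma)g(\sigma)]\qquad\text{for every } g:S_n\to\mathbb R. \tag{1.2}
$$

To show that $W_{n,k}$ is not close to $1$, one therefore looks for a statistic that distinguishes $\tau$ from $\sigma$.

The statistic used in [8] is $L_n$. That choice requires the theorem of [1], as well as local estimates on order statistics in order to merge two increasing subsequences. We instead divide $[n]$ into intervals and count the positions that the permutation maps into their own interval.

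**REMARK.** Here is the heuristic reason for the exponent $\frac25$. The $j$th smallest elements of $I$ and of $\sigma(I)$ typically differ by at most about $n/\sqrt k$. If the length of the intervals is a large multiple of this, then sorting raises our count by an amount of order $k$. The variance of the count before sorting is only of order $n/\sqrt k$. So the change is visible once $k^2$ is comparable to $n/\sqrt k$, that is, once $k$ is of order $n^{2/5}$.

The tools are familiar ones. Subag [9] counted cards near their initial positions to bound the mixing time of the random-to-random shuffle from below. The Cauchy–Schwarz step below is a form of the method of distinguishing statistics [4, Section 7.3]. Our count is a linear permutation statistic of the kind studied by Hoeffding [3]. The proofs use no result from these works, nor from [1, 7, 8].

## 2. Proof of Theorem 1

Let $n\ge2$, and let $k,w\in[n]$. Cut $[n]$ between $t$ and $t+1$ for every multiple $t$ of $w$ with $0<t<n$. There are fewer than $n/w$ cuts, and they divide $[n]$ into *blocks* of at most $w$ elements. Call a position $i$ *good* for $\pi\in S_n$ if $i$ and $\pi(i)$ lie in the same block. Let $T(\pi)$ be the number of good positions.

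We need two facts: $T$ has small variance, and sorting increases it.

**LEMMA 1.** $\operatorname{Var}T(\sigma)\le3w$.

**LEMMA 2.** *The difference $\Delta=T(\tau)-T(\sigma)$ satisfies $|\Delta|\le k$ and*

$$
\frac{E\Delta}{k}\ge1-\frac{n}{w\sqrt k}-\frac wn. \tag{2.1}
$$

**PROOF OF THEOREM 1.** Suppose that $400\le k\le n$, and take $w=\lceil4n/\sqrt k\,\rceil$. Then $w\le5n/\sqrt k\le n/4$, so the right-hand side of (2.1) is at least $\frac12$. Write $W=W_{n,k}$ and

$$
f(\pi)=\frac{T(\pi)-ET(\sigma)}{k}. \tag{2.2}
$$

Since $f(\tau)=f(\sigma)+\Delta/k$, the two lemmas give

$$
Ef(\tau)-Ef(\sigma)\ge\frac12,\qquad Ef(\sigma)^2\le\frac{15n}{k^{5/2}},\qquad Ef(\tau)^2\le2Ef(\sigma)^2+2.
$$

By (1.2), the Cauchy–Schwarz inequality and the bound $|W-1|\le W+1$,

$$
\begin{aligned}
\frac14\le\big(E[(W-1)f]\big)^2
&\le E|W-1|\cdot E[(W+1)f^2]\\
&=E|W-1|\cdot\big(Ef(\tau)^2+Ef(\sigma)^2\big)\\
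&\le E|W-1|\cdot\Big(2+\frac{45n}{k^{5/2}}\Big).
\end{aligned}
\tag{2.3}
$$

By hypothesis, there is a $c>0$ such that $k_n\ge cn^{2/5}$ for infinitely many $n$. For all sufficiently large such $n$, we have $k_n\ge400$, and (2.3) yields

$$
E|W_{n,k_n}-1|\ge\frac1{8+180\,c^{-5/2}}. \tag{2.4}
$$

On the other hand, $EW=1$ implies $E|W-1|=2E(1-W)^+$, and $0\le(1-W)^+\le1$. If $W_{n,k_n}$ tended to $1$ in probability, bounded convergence would thus give $E|W_{n,k_n}-1|\to0$, contradicting (2.4). □

We now prove the two lemmas.

**PROOF OF LEMMA 1.** Let $b_i\le w$ be the size of the block containing $i$. Position $i$ is good for $\sigma$ with probability $b_i/n$, so

$$
m:=ET(\sigma)=\frac1n\sum_{i=1}^nb_i\le w.
$$

Two distinct positions $i$ and $j$ are both good with probability at most $b_ib_j/(n(n-1))$. Summing gives $ET(\sigma)^2\le m+\frac n{n-1}m^2$. As $m\le n\le2(n-1)$, we obtain

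$$
\operatorname{Var}T(\sigma)\le m+\frac{m^2}{n-1}\le3m\le3w.\qquad\square
$$

**PROOF OF LEMMA 2.** The permutations $\sigma$ and $\tau$ agree outside $I$. Therefore $|\Delta|\le k$, and

$$
\Delta=k-\#\{i\in I: i\text{ is not good for }\tau\}-\#\{i\in I: i\text{ is good for }\sigma\}. \tag{2.5}
$$

Since $I$ is independent of $\sigma$, the second count has mean at most $kw/n$.

To bound the first count, list the elements of $I$ as $x_1<\cdots<x_k$ and those of $\sigma(I)$ as $y_1<\cdots<y_k$. Then $\tau(x_j)=y_j$, so $x_j$ fails to be good for $\tau$ precisely when some cut separates $x_j$ from $y_j$. We count these pairs one cut at a time, as in the classical formula for the cost of a monotone matching on the line.

For the cut between $t$ and $t+1$, put

$$
A_t=|I\cap[t]|,\qquad B_t=|\sigma(I)\cap[t]|.
$$

We have $x_j\le t$ if and only if $j\le A_t$, and $y_j\le t$ if and only if $j\le B_t$. Hence this cut separates exactly $|A_t-B_t|$ of the pairs $(x_j,y_j)$.

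Each of $I$ and $\sigma(I)$ is a uniform $k$-element subset of $[n]$. So $A_t$ and $B_t$ are hypergeometric, with mean $kt/n$ and variance

$$
k\,\frac tn\Big(1-\frac tn\Big)\frac{n-k}{n-1}\le\frac k4
$$

(see, for example, [2, Chapter IX]). It follows that

$$
E|A_t-B_t|\le E\Big|A_t-\frac{kt}n\Big|+E\Big|B_t-\frac{kt}n\Big|\le\sqrt k.
$$

There are fewer than $n/w$ cuts, so the first count in (2.5) has mean at most $n\sqrt k/w$. Taking expectations in (2.5) and dividing by $k$ gives (2.1). □

## 3. Proof of Theorem 2

Take $k=k_n$ and $w=\lceil n^{4/5}\rceil$, and define $f$ by (2.2). Because $k_n/n^{2/5}\to\infty$, each of

$$
\frac w{k^2},\qquad\frac n{w\sqrt k},\qquad\frac wn
$$

tends to $0$. By Lemma 1, $f(\sigma)\to0$ in probability. By Lemma 2, the variable $1-\Delta/k$ is nonnegative and its mean tends to $0$. Hence $f(\tau)=f(\sigma)+\Delta/k\to1$ in probability.

For every $\delta>0$, Markov's inequality and (1.2) now give

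$$
\begin{aligned}
P(W_{n,k_n}>\delta)
&\le P\big(f(\sigma)>\tfrac12\big)+\delta^{-1}E\big[W_{n,k_n}1_{\{f(\sigma)\le1/2\}}\big]\\
&=P\big(f(\sigma)>\tfrac12\big)+\delta^{-1}P\big(f(\tau)\le\tfrac12\big)\longrightarrow0.\qquad\square
\end{aligned}
$$
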